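\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{OPTIMIZATION OF ARBITRARY NETWORKS\\ FOR RANDOM FAILURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The robustness of networks to random failures has mostly been optimized
inside a chosen family of random graphs. Here the giant component left
by a failure probability $p$ is maximized over \emph{all} graphs of
average degree $k$. For integers $k\ge3$ with $k(1-p)\ge7/3$ we prove
that the random regular graph is asymptotically optimal. Every optimal
design is then almost regular, so no scale-free network is optimal. For
large $k$ we find the asymptotic optimum for every $p$. The regular
graph is optimal above $k(1-p)=1.836\ldots$, and below this value it is
beaten by networks built from bipartite blocks. The same results hold
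for link failures.
\end{abstract}

\section{Introduction}

Many technological and biological networks must keep working after some
of their nodes have failed.\textsuperscript{\cite{AJB,Cohen}} When the
number of links is fixed, a designer can still choose three things:
\begin{description}
\item[(1)] the degree distribution;
\item[(2)] the correlations between the degrees of neighbors;
\item[(3)] the remaining structure, such as short cycles and modules.
\end{description}

Much of the literature varies the first of these and maximizes the
percolation threshold $p_c$. Liu, Wang and
Dang\textsuperscript{\cite{LWD}} did so for power laws with a fixed
average degree $k$, and found numerically that minimum degree one is
best. Valente \textit{et al.}\textsuperscript{\cite{VSS}} allowed
general distributions and showed that at most three distinct degrees are
needed. Paul \textit{et al.}\textsuperscript{\cite{Paul}} arrived at
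about $\sqrt N$ hubs among $N$ nodes, all others having degree one. A
high threshold, however, says little about how much of the network stays
connected. Counting the surviving links shows that the giant component
holds at most a fraction $k(1-p)/2$ of the surviving nodes. This is a
few percent near the thresholds of Ref.~\cite{LWD}.

Later work therefore maximized the size of the giant component. The
closest to ours is that of Britton and
Trapman.\textsuperscript{\cite{BT}} For the configuration model with
link failures they proved that some optimal distribution is supported on
zero and two consecutive integers, which they did not identify. Among
Poissonian random graphs with product weights they proved that the
Erd\H os--R\'enyi graph is best when its mean degree is at least
$1.756\ldots$. Barth and Gross\textsuperscript{\cite{BG}} found a
sequence of transitions between optimal random networks as $p$ grows.
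Peixoto and Bornholdt\textsuperscript{\cite{PB}} and Priester \textit{et
al.}\textsuperscript{\cite{PSP}} maximized the giant component,
integrated over $p$, numerically within block models, and obtained
core--periphery structures. For a different objective, matchings after
node deletion, Li \textit{et al.}\textsuperscript{\cite{Li}} proved
random regular graphs optimal to leading order in the limit of small
loss. Their bound counts isolated nodes. For the giant component such a
count gives $1-p^k$, which is larger than the optimum found below.

In this paper all three choices are left free. We bound the giant
component of an arbitrary graph by the maximum of a function of two
variables, locate this maximum, and give networks that attain the bound.
This yields the exact optimum for integers $k\ge3$ with $k(1-p)\ge7/3$
(Theorem~1) and the large-$k$ optimum for every $p$ (Theorem~2). It also
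gives the point at which regular networks stop being optimal
(Theorem~3). No simulation is used.

\section{Optimal Design for Random Failures}

Let $G$ be a simple graph with $N$ nodes. Its nodes fail independently
with probability $p\in(0,1)$, and we put $q=1-p$. We treat in parallel
the case in which links fail instead. Let $\Lambda(G)$ be the expected
size of the largest remaining component. Let $N_s$ be the expected
number of surviving nodes, that is, $qN$ for node failures and $N$ for
link failures. The design problem is
\begin{equation}\label{model}
\left\{\begin{array}{rl}
\max & \Lambda(G)/N_s,\\[4pt]
{\rm s.t.} & G\mbox{ has $N$ nodes and at most $kN/2$ links.}
\end{array}\right.
\end{equation}
We write $R(k,p)$ for the upper limit of this maximum as $N\to\infty$.

Two known results will supply the constructions.
\begin{description}
\item[(A)] (Ref.~\cite{Janson}, Theorems 3.5 and 3.9.) For the random
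$k$-regular graph, $k\ge3$, the size of the largest remaining component
divided by $N_s$ tends in probability to
\begin{equation}\label{reg}
\Theta_k(p)=1-y^k,\qquad y=p+qy^{k-1},
\end{equation}
where $y$ is the smallest root in $(0,1]$. We have $y<1$ if and only if
$(k-1)q>1$.
\item[(B)] (Ref.~\cite{BJR}, Theorem 3.1 and Section 6.) Let $N$ nodes
belong to finitely many classes with limiting proportions $a_i$. Join
nodes of classes $i,j$ independently with probability
$(\kappa_{ij}+o(1))/N$, where $\kappa_{ij}=\kappa_{ji}>0$. The fraction
of nodes in the largest component tends in probability to
$\sum_ia_i\theta_i$, where $(\theta_i)$ is the largest solution of
$\theta_i=1-\exp(-\sum_j\kappa_{ij}a_j\theta_j)$.
\end{description}

\subsection{A bound for every network}

Define
\[
\ell(\eta)=-\ln(p+qe^{-\eta}),\qquad
m(\eta)=\ell'(\eta)=\frac{qe^{-\eta}}{p+qe^{-\eta}},\qquad L=\ln(1/p).
\]
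The function $\ell$ increases from $0$ to $L$ on $[0,\infty]$. It is
strictly concave, since $m'=-m(1-m)$.

Message passing is known to overestimate connection probabilities on
graphs with cycles.\textsuperscript{\cite{KN,KNZ}} We need a version for
the largest component of a finite graph, and derive it with the standard
device of a ghost field. Put $h=N^{-1/2}$ and mark each node
independently with probability $1-e^{-h}$. For ordered pairs of
neighbors choose numbers $\eta_{uv}\ge0$, and then $\lambda_v$, such
that
\begin{equation}\label{bp}
\eta_{uv}=h+\sum_{z\sim u,\ z\ne v}\ell(\eta_{zu}),\qquad
\lambda_v=h+\sum_{u\sim v}\ell(\eta_{uv}).
\end{equation}
A solution is obtained by iteration from zero, because $\ell$ is
increasing and bounded.

For a set $U$ of nodes and $u\notin U$, let $f(u,U)$ be the probability,
given that $u$ survives, that its component in the damaged graph $G-U$
has no mark. For this to happen $u$ must be unmarked. Also, for each
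neighbor $z\notin U$, either $z$ (respectively the link $uz$) has failed
or the component of $z$ in the damaged $G-U-u$ has no mark. These
conditions are sufficient as well, and each is a decreasing event in the
independent survival and marking variables. Harris'
inequality\textsuperscript{\cite{Harris}} says that such events are
positively correlated, so
\[
f(u,U)\ge e^{-h}\prod_{z\sim u,\ z\notin U}
\bigl[p+qf(z,U\cup\{u\})\bigr].
\]
By induction on the number of nodes outside $U$, we get
$f(u,U)\ge e^{-\eta_{uv}}$ for every neighbor $v\in U$ of $u$. Hence
$f(v,\emptyset)\ge e^{-\lambda_v}$. A largest component of size $a$ is
unmarked with probability $e^{-ha}$, and $ae^{-ha}\le1/h$. Therefore
\begin{equation}\label{ghost}
\Lambda(G)\le\frac{N_s}{N}\sum_v(1-e^{-\lambda_v})+\sqrt N .
\end{equation}

Next we distribute this sum over the links. Fix $K\in(0,1)$ and define
$\lambda_0>0$ and $Y_0=e^{-\lambda_0}$ by
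\begin{equation}\label{Y0}
K=Y_0(1+\lambda_0)=Y_0(1-\ln Y_0).
\end{equation}
The right side increases with $Y_0$. The ratio $(K-e^{-\lambda})/\lambda$
increases up to $\lambda_0$, where it equals $Y_0$, and then decreases.
Thus
\[
\varphi(\lambda)=
\begin{cases}Y_0,&\lambda\le\lambda_0,\\
(K-e^{-\lambda})/\lambda,&\lambda\ge\lambda_0\end{cases}
\]
is positive, nonincreasing and continuously differentiable, and
\begin{equation}\label{node}
1-e^{-\lambda}\le1-K+\lambda\varphi(\lambda).
\end{equation}
For $\eta_1,\eta_2\ge0$ write $\ell_i=\ell(\eta_i)$,
$\lambda_1=\eta_1+\ell_2$, $\lambda_2=\eta_2+\ell_1$, and
\[
\Phi(\eta_1,\eta_2)=\ell_2\varphi(\lambda_1)+\ell_1\varphi(\lambda_2).
\]
This symmetric function is continuous on the compact square
$[0,\infty]^2$. By (\ref{bp}), $\lambda_v=\eta_{vu}+\ell(\eta_{uv})$ for
each neighbor $u$ of $v$, and so
\begin{equation}\label{links}
\sum_v\lambda_v\varphi(\lambda_v)
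=h\sum_v\varphi(\lambda_v)+\sum_{{\rm links}\ uv}\Phi(\eta_{vu},\eta_{uv}).
\end{equation}
From (\ref{ghost}), (\ref{node}) and (\ref{links}), every graph admitted
in (\ref{model}) satisfies
\begin{equation}\label{master}
\Lambda(G)\le N_s\Bigl(1-K+\frac k2\max\Phi\Bigr)+2\sqrt N
\qquad\mbox{for every }K\in(0,1).
\end{equation}

\subsection{Optimality of regular networks}

We locate the maximum of $\Phi$ in four steps. We write
$\varphi_i=\varphi(\lambda_i)$, $\varphi_i'=\varphi'(\lambda_i)$ and
$m_i=m(\eta_i)$. We shall use twice that
\begin{equation}\label{mono}
e^{\lambda/2}\varphi(\lambda)
=\frac{2K\sinh(\lambda/2)}{\lambda}-\frac{(1-K)e^{-\lambda/2}}{\lambda}
\quad\mbox{is strictly increasing for }\lambda\ge\lambda_0 .
\end{equation}

\paragraph{Step 1: maximizers are interior.}
Assume $Y_0<p$, that is, $L<\lambda_0$. Clearly $\Phi(\infty,\infty)=0$
is not the maximum. Suppose that $(\eta_1,\infty)$ is a maximizer. Since
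$\Phi(\eta_1,\infty)=L\varphi(\eta_1+L)$ is constant for small $\eta_1$,
we may take $\eta_1>0$. Then
\[
\Phi(\eta_1,\eta_2)-\Phi(\eta_1,\infty)=\ell_1\varphi_2+O(e^{-\eta_2}).
\]
This is positive for large $\eta_2$, because $\varphi_2\sim K/\eta_2$.
Hence all maximizers are finite.

Put $D_1=\varphi_1+\ell_2\varphi_1'$ and
$D_2=\varphi_2+\ell_1\varphi_2'$. Then
$D_i\ge\varphi_i+\lambda_i\varphi_i'=\min(Y_0,e^{-\lambda_i})>0$, and
\begin{equation}\label{grad}
\partial_1\Phi=\ell_2\varphi_1'+m_1D_2,\qquad
\partial_2\Phi=\ell_1\varphi_2'+m_2D_1 .
\end{equation}
At a maximizer both derivatives are at most zero, so
$\ell_2\varphi_1'<0$ and $\ell_1\varphi_2'<0$. It follows that
$\eta_i>0$ and $\lambda_i>\lambda_0$, and that both derivatives vanish.

\paragraph{Step 2: the diagonal.}
At $\eta_1=\eta_2=\eta$, with $\lambda=\eta+\ell>\lambda_0$, we have
$\lambda\varphi'=e^{-\lambda}-\varphi$. The derivatives (\ref{grad})
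then vanish exactly when
\begin{equation}\label{diag}
e^\lambda\varphi(\lambda)=r,\qquad\mbox{where}\quad
r=\frac{1+m}{1-n},\quad n=\frac{\eta m}{\ell}.
\end{equation}
Here $n<1$ by the concavity of $\ell$. The left side increases strictly
with $\eta$, by (\ref{mono}).

The right side decreases, because $m$ and $n$ do. To see this for $n$,
put $\xi=\eta(1-m)$. From $m'=-m(1-m)$ we get
$m(t)\le me^{(1-m)(\eta-t)}$ for $t\le\eta$. Integration over $[0,\eta]$
gives $n\ge\xi/(e^\xi-1)>1-\xi$, and hence $\eta n'/n=1-\xi-n<0$. Thus
(\ref{diag}) has at most one root.

Now let $(k-1)q>1$ and take $y$ from (\ref{reg}). Put
$\eta_*=-(k-1)\ln y$ and $\lambda_*=-k\ln y$, so that
$\ell(\eta_*)=-\ln y$. With $r$ evaluated at $\eta_*$, choose
\begin{equation}\label{K}
K=e^{-\lambda_*}(1+r\lambda_*).
\end{equation}
Suppose $K<1$. As $r>1$, we have $\lambda_*>\lambda_0$, and $\eta_*$ is
the root of (\ref{diag}). Moreover
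\begin{equation}\label{value}
1-K+\frac k2\Phi(\eta_*,\eta_*)=1-K+\lambda_*\varphi(\lambda_*)=\Theta_k(p).
\end{equation}
So (\ref{master}) matches the regular graph provided that $K<1$, $Y_0<p$
and no maximizer lies off the diagonal.

\paragraph{Step 3: no maximizer off the diagonal.}
Assume that
\begin{equation}\label{H}
Y_0\le\min\Bigl(\frac14,\ \frac{2p}5,\ \frac{6p^2}5\Bigr),
\end{equation}
and suppose that a maximizer has $\eta_1<\eta_2$. Put $y_i=e^{-\ell_i}$
and $Y_i=e^{-\lambda_i}$. The definitions give
$y_1y_2=py_2+qY_1=py_1+qY_2$ and $m_i=qY_i/(y_1y_2)$. Hence
\begin{equation}\label{yY}
p(y_1-y_2)=q(Y_1-Y_2),\qquad m_1/m_2=e^{\lambda_2-\lambda_1},
\end{equation}
and in particular $\lambda_0<\lambda_1<\lambda_2$.

Since (\ref{grad}) vanishes, $D_1=\varphi_1-m_1D_2$ and
$D_2=\varphi_2-m_2D_1$. Therefore
\[
(1-m_1m_2)(D_2\varphi_1-D_1\varphi_2)=m_1\varphi_2^2-m_2\varphi_1^2>0,
\]
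by (\ref{mono}) and (\ref{yY}). We divide $\ell_1|\varphi_2'|=m_2D_1$ by
$\ell_2|\varphi_1'|=m_1D_2$ and use $D_1/D_2<\varphi_1/\varphi_2$. The
result is
\begin{equation}\label{nec}
\frac{\Gamma(\lambda_2)}{\Gamma(\lambda_1)}<\frac{\ell_2}{\ell_1},\qquad
\Gamma(\lambda)=e^\lambda\varphi|\varphi'|
=\frac{(Ke^\lambda-1-\lambda)(K-e^{-\lambda})}{\lambda^3}.
\end{equation}
We show that this is impossible by estimating both sides.

Let $\zeta=Y_0/p$, so that $\zeta\le2/5$ and $p\ge5\zeta/6$. Since
$e^{-\eta_1}=Y_1/y_2\le\zeta$, we have $p\le y_2<y_1\le p+q\zeta$. At the
two ends of $[p,p+q\zeta]$ the concave function $t(1-t)$ equals
\[
pq\ge\tfrac56q\zeta\qquad\mbox{and}\qquad
q(1-\zeta)[\zeta+p(1-\zeta)]\ge\tfrac9{10}q\zeta .
\]
Using $\ln(1/t)\ge1-t$ and (\ref{yY}), we obtain
\begin{equation}\label{right}
\ln\frac{\ell_2}{\ell_1}=\int_{y_2}^{y_1}\frac{dt}{t\ln(1/t)}
\le\frac65\,\frac{y_1-y_2}{q\zeta}=\frac65\,\frac{Y_1-Y_2}{Y_0}.
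\end{equation}

For the other side put $t=\lambda-\lambda_0>0$, $\omega=e^{-t}$ and
$E=Ke^\lambda-1=(1+\lambda_0)e^t-1$. We have $E>\lambda$ and
$\lambda(e^t-1)-(E-\lambda)=te^t-e^t+1\ge0$. Hence
\[
(\ln\Gamma)'=1+\frac\lambda{E-\lambda}+\frac1E-\frac3\lambda
\ \ge\ \frac1{1-\omega}+\frac\omega{1+\lambda_0}-\frac3{\lambda_0+t}.
\]
The last expression increases with $\lambda_0$ at fixed $t$, because
$(\lambda_0+t)^2/(1+\lambda_0)^2\le\max(1,t^2)\le e^t$. By (\ref{H}) we
may therefore replace $\lambda_0$ by $\ln4$. Now $1/(1+\ln4)>0.4$ and
$\ln4+t=\ln12-\ln(3\omega)>3.48-3\omega$, so
\[
(\ln\Gamma)'-\tfrac65\omega\ \ge\
(1+0.2\,\omega+\omega^2+\omega^3+\cdots)-\frac3{3.48-3\omega}.
\]
This is positive, since the series multiplied by $3.48-3\omega$ is at
least
\[
3.48-2.304\,\omega+2.88\,\omega^2=3.0192+2.88(\omega-0.4)^2>3 .
\]
Integration from $\lambda_1$ to $\lambda_2$ gives
$\ln[\Gamma(\lambda_2)/\Gamma(\lambda_1)]>\frac65(Y_1-Y_2)/Y_0$.
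Together with (\ref{right}), this contradicts (\ref{nec}).

\paragraph{Step 4: condition (\ref{H}) holds when $kq\ge7/3$.}
Take $K$ from (\ref{K}). At $\eta_*$ we have
\[
q=\frac{1-y}{1-y^{k-1}},\qquad m=\frac{y^{-1}-1}{y^{1-k}-1},\qquad
n=(k-1)m,\qquad p=y(1-m).
\]
Here $q$ decreases and $m$ increases with $y$. Compare (\ref{K}) with
the right side of (\ref{Y0}) evaluated at $\frac52y^k$, and note that
$\frac52\ln\frac52-\frac32<0.8$. For $\lambda_*\ge2$ this gives
\begin{equation}\label{crit}
\lambda_*\bigl(\tfrac52-r\bigr)\ge0.8\quad\Longrightarrow\quad
K<1\ \mbox{ and }\ Y_0\le\tfrac52y^k .
\end{equation}

If $k=3$, then $p\le2/9$, $y=p/q\le2/7$ and $m=p$. Thus $r\le2.2$ and
$\lambda_*>3$. By (\ref{crit}),
$Y_0\le\frac52p^3/q^3\le\frac{405}{343}p^2<\frac65p^2$. The other two
bounds in (\ref{H}) follow from $p\le2/9$.

If $k\ge4$, put $\tau=2/(k-1)$. Since
$1-e^{-\tau}\le2\tau/(2+\tau)=2/k$, the value of $q$ at $y=e^{-\tau}$ is
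at most $2/[k(1-e^{-2})]<7/(3k)$. Hence $y<e^{-\tau}$, and
\[
\lambda_*>\frac{2k}{k-1},\qquad m\le\frac{e^\tau-1}{e^2-1},\qquad
n\le\frac{2(e^\tau-1)}{\tau(e^2-1)} .
\]
The last two bounds increase with $\tau$. From $\tau\le2/3$ we get
$m<0.1484$, $n<0.4452$ and $r<2.07$. So (\ref{crit}) applies, and
\[
\frac{Y_0}p\le\frac{2.5\,y^{k-1}}{1-m}<\frac{2.5\,e^{-2}}{0.8516}<\frac25,
\qquad
\frac{Y_0}{p^2}\le\frac{2.5\,y^{k-2}}{(1-m)^2}
<\frac{2.5\,e^{-4/3}}{0.8516^2}<1 .
\]
For $k\le7$ we have $Y_0\le2.5\,e^{-7/3}<1/4$. For $k\ge7$ we have
$\tau\le1/3$, so $m<0.062$, $n<0.372$ and $r<1.7$. Then
$K<4.4\,e^{-2}<0.596<(1+\ln4)/4$, which again gives $Y_0<1/4$. This
proves (\ref{H}).

\medskip
By Steps 1--4, $(\eta_*,\eta_*)$ is the only maximizer of $\Phi$. The
bound given by (\ref{master}) and (\ref{value}) is attained
asymptotically, by (A). Two further consequences follow.

First, suppose that $\Lambda(G)/N_s\to\Theta_k(p)$ along a sequence of
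admissible graphs. Then the total loss in (\ref{node}), and in replacing
$\Phi$ by its maximum in (\ref{links}), is $o(N)$. An isolated node
loses $1-K+o(1)$ in (\ref{node}), so there are $o(N)$ such nodes. By
compactness, for each $\delta>0$ all but $o(N)$ links have both
$\eta_{uv}$ and $\eta_{vu}$ within $\delta$ of $\eta_*$. For a node of
degree $d\ge1$ that meets only such links, (\ref{bp}) gives
\[
|\eta_*-(d-1)\ell(\eta_*)|\le h+d\delta .
\]
As $\eta_*=(k-1)\ell(\eta_*)$, this forces $d=k$ once $\delta$ and $h$
are small.

Second, increase $p$ while keeping $K$ fixed. Maximizers remain interior
by Step 1. Both $\ell_i$ decrease, and the derivatives of $\Phi$ with
respect to $\ell_1,\ell_2$ are $D_2,D_1>0$. So the bound (\ref{master})
decreases strictly. We have reached the following conclusions.

\begin{theorem}
Let $k\ge3$ be an integer and $k(1-p)\ge7/3$. For node failures and for
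link failures:
\begin{description}
\item[(1)] Every graph with $N$ nodes and at most $kN/2$ links has
$\Lambda(G)\le N_s\Theta_k(p)+2\sqrt N$. Hence $R(k,p)=\Theta_k(p)$, and
the random $k$-regular graph is asymptotically optimal.
\item[(2)] In every asymptotically optimal sequence of graphs, all but
$o(N)$ nodes have degree $k$.
\item[(3)] $R(k,p')<\Theta_k(p)$ for every $p'>p$.
\end{description}
\end{theorem}

\subsection{Optimal networks for every failure probability}

We now allow any $p$ and any real $k>0$. For $\lambda_1,\lambda_2>0$ put
\begin{equation}\label{block}
\theta_i=1-e^{-\lambda_i},\quad d_1=\frac{\lambda_1}{\theta_2},\quad
d_2=\frac{\lambda_2}{\theta_1},\quad
x=\frac{2d_1d_2}{d_1+d_2},\quad
g=\frac{d_2\theta_1+d_1\theta_2}{d_1+d_2}.
\end{equation}
These numbers describe a \emph{bipartite block}. It has two classes in
proportions $d_2:d_1$, with $\kappa_{12}=d_1+d_2$ and
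$\kappa_{11}=\kappa_{22}=0$. Its mean degree is $x$, the pair
$(\theta_1,\theta_2)$ solves the equations in (B), and $g$ is the
corresponding giant fraction. The choice $\lambda_1=\lambda_2$ gives the
giant fraction $\theta_{\rm ER}(x)$ of the Erd\H os--R\'enyi graph.

Let $s(x)$ be the least concave function on $[0,\infty)$ lying above
$(0,0)$ and all the points $(x,g)$. It is continuous and positive for
$x>0$, and $\theta_{\rm ER}\le s\le1$. For any $C$ we have
\[
\frac{2(g-C)}x=F_C(\lambda_1,\lambda_2):=
\frac{(\theta_1-C)\theta_2}{\lambda_1}+\frac{(\theta_2-C)\theta_1}{\lambda_2}.
\]
So the line $C+\mu x/2$ lies above $s$ exactly when $C\ge0$ and
$\mu\ge\sup F_C$. Supporting lines have $0\le C\le1$, and the end values
can be omitted by continuity. Therefore
\begin{equation}\label{s}
s(x)=\inf_{0<C<1}\Bigl(C+\frac x2\sup F_C\Bigr).
\end{equation}

For an upper bound on $R$, take $K=1-C$ and put
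\[
\tilde F(\lambda_1,\lambda_2)
=\theta_2\varphi(\lambda_1)+\theta_1\varphi(\lambda_2).
\]
Then
\begin{equation}\label{trunc}
F_C(\lambda_1,\lambda_2)\le\tilde F(\lambda_1,\lambda_2)\le
F_C\bigl(\max(\lambda_1,\lambda_0),\max(\lambda_2,\lambda_0)\bigr),
\end{equation}
so $\tilde F$ and $F_C$ have the same supremum. The convexity of
$t\mapsto-\ln(1-qt)$ gives $\ell(\eta)\le L(1-e^{-\eta})$. Since
$\eta_i\le\lambda_i$ in the definition of $\Phi$, we get
$\max\Phi\le L\sup F_C$. By (\ref{master}) and (\ref{s}),
$R(k,p)\le s(kL)$.

For a lower bound, take any finite convex combination $(\bar x,\bar g)$
of $(0,0)$ and points $(x,g)$, with $\bar x<kq$. Divide the nodes
accordingly into a class without links and bipartite blocks, dividing
each $\kappa_{12}$ by the weight of its block. Add a small $\delta>0$ to
every $\kappa_{ij}$. This can only increase the largest solution in (B).
Now join nodes with probabilities $\kappa_{ij}/(qN)$. The average degree
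tends in probability to $(\bar x+\delta)/q<k$. After either kind of
failure we are left with the graph in (B) on $(1+o(1))N_s$ nodes. So
some admissible realization has $\Lambda/N_s\ge\bar g-o(1)$. Taking the
supremum gives $R(k,p)\ge s(kq)$.

Finally, $s(kL)/s(kq)$ is at most $L/q$ by concavity, and it is also at
most $1/\theta_{\rm ER}(kq)$. We use the first bound for $q\le k^{-1/2}$
and the second otherwise. This gives the following result.

\begin{theorem}
For all $k>0$ and $0<p<1$, and for both kinds of failure,
\[
s\bigl(k(1-p)\bigr)\le R(k,p)\le s\bigl(k\ln(1/p)\bigr).
\]
In particular $R(k,p)/s(k(1-p))\to1$ as $k\to\infty$, uniformly in $p$,
and also as $p\to1$, uniformly in $k$. In these limits, weakly joined
bipartite blocks, possibly with almost unlinked spare nodes, are optimal
among all networks.
\end{theorem}

\subsection{The transition between the two designs}

Let $\lambda_c=1.3695\ldots$ be the root of
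\begin{equation}\label{xc}
\beta(\lambda):=\frac{(e^\lambda-1)(e^\lambda-3)}{2\lambda}=1,
\qquad\mbox{and put}\quad
x_c=\frac{\lambda_c}{1-e^{-\lambda_c}}=1.836\ldots.
\end{equation}
The root is unique, since $\beta$ is negative below $\ln3$ and
increasing above it. We first show that $s(x)=\theta_{\rm ER}(x)$
exactly when $x\ge x_c$.

In the variables $w_i=1/\theta_i$ we have $F_C-\mu=\theta_1\theta_2\Psi$,
where
\[
\Psi(w_1,w_2)=\psi(w_1)+\psi(w_2)-\mu w_1w_2,\qquad
\psi(w)=\frac{1-Cw}{\ln[w/(w-1)]},\qquad\psi(1)=0 .
\]
Let $x>1$, $\theta=\theta_{\rm ER}(x)$, $\lambda=x\theta$ and
$w_*=1/\theta$. Then $\theta=1-e^{-\lambda}$, and $\lambda$ increases
with $x$. The function $\Psi$ and its gradient vanish at $(w_*,w_*)$ if
and only if $\psi(w_*)=\mu w_*^2/2$ and $\psi'(w_*)=\mu w_*$. Insert
these values into the identity $\psi(w)\ln[w/(w-1)]=1-Cw$ and its first
two derivatives. The first two equations determine $\mu$ and $C$, and
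the third then gives $\psi''$:
\begin{equation}\label{tangent}
\mu=\frac{2\theta^2}{e^\lambda-1-\lambda},\qquad
C=\theta\Bigl(1-\frac{\lambda}{e^\lambda-1-\lambda}\Bigr),\qquad
\psi''(w_*)=-\mu\beta(\lambda).
\end{equation}
Note that $C+\mu x/2=\theta$. The Hessian of $\Psi$ at $(w_*,w_*)$ has
eigenvalues $-\mu(\beta\pm1)$.

If $s(x)=\theta$, a supporting line at $x$ makes $(w_*,w_*)$ a maximizer
of $\Psi$ with value zero. Then $\beta\ge1$, that is, $x\ge x_c$. For
$0<x\le1$ we have $s(x)>0=\theta_{\rm ER}(x)$.

Conversely, let $x\ge x_c$ and take $\mu,C$ from (\ref{tangent}). Here
$C$ increases with $\lambda$ and equals $0.092\ldots$ at $\lambda_c$, so
$0.09<C<1$. We must show that $\Psi\le0$ everywhere. We use the
classical representation
\[
\frac1{\ln[w/(w-1)]}=w-\frac12-\int_0^1\frac{\rho(t)\,dt}{w-t},\qquad
\rho(t)=\frac1{\pi^2+\ln^2[t/(1-t)]}.
\]
It follows from Cauchy's formula. The left side is analytic off $[0,1]$
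and bounded near this segment, equals $w-\frac12+O(1/w)$ at infinity,
and has imaginary part $\pm\pi\rho$ on the two sides of the segment. For
$w>1$ put
\[
\tilde\rho(t)=(1-Ct)\rho(t),\qquad b=\frac1{w-t},\qquad
I_j=\int_0^1\tilde\rho\,b^j\,dt .
\]
Then $\psi''=-2(C+I_3)$, $\psi'''=6I_4$ and $\psi''''=-24I_5$. Thus
$T=\psi'/\mu$ is strictly decreasing. Its Schwarzian derivative
$T'''/T'-\frac32(T''/T')^2$ is positive if and only if
\begin{equation}\label{schw}
8(C+I_3)I_5>9I_4^2 .
\end{equation}

If $I_3<8C$, then (\ref{schw}) follows from the Cauchy--Schwarz
inequality $I_4^2\le I_3I_5$. If $I_3\ge8C$, put
\[
\alpha=\frac{3I_4}{2(C+I_3)}\ge\frac{4I_4}{3I_3}\ge\frac4{3w}.
\]
Since $db/dt=b^2$ and $\tilde\rho$ vanishes at $0$ and $1$, integration
by parts gives
\begin{align*}
4I_5-\frac{9I_4^2}{2(C+I_3)}
&=2C\alpha^2+\int_0^1\tilde\rho\,(2\alpha^2b^3-6\alpha b^4+4b^5)\,dt\\
&=2C\alpha^2-\int_0^1\tilde\rho\,'\,b^2(\alpha-b)^2\,dt .
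\end{align*}
On $[\frac12,1)$ we have $\tilde\rho\,'\le0$. On $(0,\frac12]$ we have
$\tilde\rho\,'\le\rho'$ and $\rho'\ge0$. There also $b\le1/(1-t)$ and
$b\le2/w<2\alpha$, so $(\alpha-b)^2\le\alpha^2$. The expression is
therefore at least $\alpha^2(2C-J)$, where
\[
J=\int_0^{1/2}\frac{\rho'(t)\,dt}{(1-t)^2}
\le\tfrac{64}{49}\rho(\tfrac18)
+\tfrac{16}9\bigl[\rho(\tfrac14)-\rho(\tfrac18)\bigr]
+4\bigl[\rho(\tfrac12)-\rho(\tfrac14)\bigr].
\]
The values of $\rho$ at $\frac18,\frac14,\frac12$ are $0.0732\ldots$,
$0.0902\ldots$ and $0.1013\ldots$. Hence $J<0.172<2C$, and (\ref{schw})
holds for all $w>1$.

We now use the Schwarzian derivative to exclude periodic points, an idea
from one-dimensional dynamics.\textsuperscript{\cite{Singer}} On
$[1,\infty)^2$ the function $\Psi$ tends to $-\infty$ at infinity, and
$\psi'(1+)=+\infty$. So its maximum is attained at an interior point,
where $T(w_1)=w_2$ and $T(w_2)=w_1$. If $w_1=w_2$, both equal the unique
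fixed point $w_*$.

Suppose instead that $w_1<w_2$. Then $w_1<w_*<w_2$, and $V=T\circ T$ is
an increasing map of $[w_1,w_2]$ that fixes these three points. A
composition of maps with positive Schwarzian derivative has the same
property, which means that $(V')^{-1/2}$ is strictly concave. By the
mean value theorem $V'=1$ at some point on each side of $w_*$. Hence
$\beta(\lambda)^2=V'(w_*)<1$, contrary to $x\ge x_c$. So $\Psi\le0$, with
equality only at $(w_*,w_*)$, and $s(x)=C+\mu x/2=\theta$.

It remains to return to finite $k$. Let $k\to\infty$ through the
integers, with $kq\to x\in(0,\infty)$. Then
$\ell(\eta)/q\to1-e^{-\eta}$ uniformly, together with two derivatives,
and $\Theta_k(p)\to\theta_{\rm ER}(x)$. If $x<x_c$, Theorem~2 gives
$R(k,p)>\Theta_k(p)$ for large $k$. This inequality also holds whenever
$kq\le1$, since then $\Theta_k(p)=0$.

If $x>x_c$, then $\eta_*\to\lambda$, $\lambda_*\to\lambda$ and
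$r\to1/(1-xe^{-\lambda})>1$. The number $K$ in (\ref{K}) tends to $1-C$,
with $C$ as in (\ref{tangent}), and $\lambda>\lambda_0$ in the limit. In
particular $K<1$ and $Y_0<p$ for large $k$. Moreover $\Phi/q\to\tilde F$
uniformly on $[0,\infty]^2$, and with two derivatives near
$(\lambda,\lambda)$.

By (\ref{trunc}) and the result just proved, $(\lambda,\lambda)$ is the
only maximizer of $\tilde F$. The Hessian there is negative definite,
since $\beta>1$. So for large $k$ all maximizers of $\Phi$ lie in a
small square on which $\Phi$ is strictly concave. The maximizer is then
unique, and by symmetry it lies on the diagonal. Steps 1 and 2 identify
it as $(\eta_*,\eta_*)$, which is all that the proof of Theorem~1
requires. Passing to subsequences makes these statements uniform for
$kq\le7/3$ outside any neighborhood of $x_c$, and Theorem~1 covers
larger $kq$. We conclude:

\begin{theorem}
Let $x_c=1.836\ldots$ be given by (\ref{xc}).
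\begin{description}
\item[(1)] $s(x)=\theta_{\rm ER}(x)$ for $x\ge x_c$, and
$s(x)>\theta_{\rm ER}(x)$ for $0<x<x_c$.
\item[(2)] Let $\varepsilon>0$ and let the integer $k$ be large enough,
depending only on $\varepsilon$. If $k(1-p)\ge x_c+\varepsilon$, all
conclusions of Theorem~1 hold. If $k(1-p)\le x_c-\varepsilon$, then
$R(k,p)>\Theta_k(p)$, and the random regular graph is not optimal.
\end{description}
\end{theorem}

\section{Discussion and Summary}

Optimization within a family of random graphs leaves three questions
open: (i) whether a network outside the family does better; (ii) whether
a broad degree distribution helps once the size of the connected part
matters; (iii) how the best design depends on $p$.

Theorems 1 and 2 answer (i) for integers $k\ge3$ with $k(1-p)\ge7/3$,
and asymptotically for all $p$ when $k$ is large. In these ranges no use
of hubs, correlations or clustering improves on the designs given.

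For (ii), consider the average degrees $k=3,4,5,6,7$ of Ref.~\cite{LWD}.
The regular network is optimal for $p$ up to at least $2/9$, $5/12$,
$8/15$, $11/18$ and $2/3$, respectively. There every scale-free network
falls short by a positive fraction of its nodes, whatever its exponent,
minimum degree and wiring. Theorem~1 also solves the threshold problem
when a fraction $\sigma$ of the survivors must stay connected. The
largest failure probability that any design tolerates is
\[
p_\sigma=\frac{y-y^{k-1}}{1-y^{k-1}},\qquad y=(1-\sigma)^{1/k},
\]
whenever $k(1-p_\sigma)\ge7/3$.

Theorem~3 answers (iii) for large $k$. Unequal degrees pay only when a
surviving node has fewer than $1.836\ldots$ surviving links on average.
This exceeds the constant $1.756\ldots$ of Ref.~\cite{BT}. Between the
two values the homogeneous network is best among product-weight graphs,
but a correlated network beats it.

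Three problems remain: (i) the exact optimum for fixed small $k$ and
$k(1-p)<7/3$, and for noninteger $k$, where we have only the bounds of
Theorem~2; (ii) whether a single bipartite block attains $s(x)$ for
every $x<x_c$; (iii) the optimum over all graphs when $p$ is not known
in advance, or when failures are combined with intentional attack.

\end{document}
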